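\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\pA}{\operatorname{pA}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defns}{Definitions}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The completion of the set of pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform closure of the set of pseudo-Anosov homeomorphisms of a
closed orientable surface, relative to arbitrary finite sets, is shown to
consist of exactly the chain transitive orientation-preserving
homeomorphisms. Every diffeomorphism in this closure is a limit of
pseudo-Anosovs with bounded dilatation. On the Riemann sphere, the closure
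is unchanged if the pseudo-Anosovs are required to be Teichm\"uller
mappings for the standard complex structure.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Thurston's classification~\cite{Th} provides a canonical representative, a
pseudo-Anosov map, in each irreducible isotopy class of infinite order on a
surface with finitely many marked points. In dynamics the surface~$S$ is
fixed, while the marked points are periodic orbits which can be chosen in
infinitely many ways. This leads to the set $\pA(S)$ of all homeomorphisms
of~$S$ which are pseudo-Anosov relative to some finite set. It comprises
only countably many conjugacy classes, and the \emph{completion problem} is
to determine its limits. On the sphere there is a more rigid version of the
problem. The invariant foliations of a pseudo-Anosov define a complex
structure, so that uniformization turns it into a Teichm\"uller mapping of
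the Riemann sphere~$\Ch$, unique up to M\"obius conjugacy, and one can ask
for the limits of these mappings. The problem was proposed for the sphere
by de Carvalho and Hall~\cite{dCH1}, and is stated as open for all surfaces
by Boyland, de Carvalho and Hall~\cite{BdCH2}.

Earlier work on it concerns maps derived from unimodal interval
endomorphisms. The unimodal generalized pseudo-Anosovs were constructed and
uniformized in~\cite{dCH1}. In~\cite{dCH2} one of them, the tight
horseshoe, was obtained as a limit of a sequence of uniformized
pseudo-Anosovs (see also~\cite{BdCGH}). In~\cite{BdCH1} they were embedded
in a continuous one-parameter family of sphere homeomorphisms. The members
of this family are \emph{measurable pseudo-Anosov maps}~\cite{BdCH2}, which
have invariant stable and unstable structures on a set of full measure. It
is asked in~\cite{BdCH2} whether maps of this kind form the completion in
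some sense.

This paper solves the completion problem for the uniform topology. A limit
of pseudo-Anosovs is necessarily chain transitive, and there is no other
obstruction. There are three main results.
\begin{enumerate}[a)]
\item The closure of $\pA(S)$ is the set of all chain transitive
orientation-preserving homeomorphisms of~$S$ (Theorem~\ref{thm:closure}).
\item Every chain transitive $C^1$ diffeomorphism is a limit of
pseudo-Anosovs whose dilatations remain bounded
(Theorem~\ref{thm:bounded}).
\item Every chain transitive homeomorphism of~$\Ch$ is a limit of
uniformized pseudo-Anosovs, with no further change of coordinates
(Theorem~\ref{thm:teich}).
\end{enumerate}
Measurable pseudo-Anosovs are transitive~\cite{BdCH3}, so all of them lie
in the closure. They do not exhaust it, even if the dilatations are
required to be bounded, since~b) applies to every area-preserving
diffeomorphism. Two finer questions are not settled here: the least
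possible bound in~b), and which maps in~c) can be approximated with bounded
dilatation.

The construction begins with a fine grid of small curves. The given map is
perturbed so as to permute a finite set, in the manner of Lax~\cite{La},
and is then composed with large twists about the curves of the grid. That
large twists produce pseudo-Anosov classes is an idea of
Thurston~\cite{Th}, Penner~\cite{Pe} and Fathi~\cite{Fa}, and the induction
used to control them is modelled on that of Clay, Leininger and
Mangahas~\cite{CLM}. The difficulty is that the pseudo-Anosov
representative of a class might be far from the map which defines the
class. It is overcome by showing that every curve of the grid is a closed
geodesic, avoiding the singularities, in the flat structure of the
pseudo-Anosov. The grid then serves as a system of coordinates in which the
two maps can be compared. The constants involved do not depend on the
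number of marked points, and this is what makes~b) possible.

Section~\ref{sec:twist} collects the facts about Dehn twists which are
needed, and grids are defined in Section~\ref{sec:grids}. The
pseudo-Anosov maps associated to a grid are constructed and located in
Section~\ref{sec:construction}. Sections~\ref{sec:completion},
\ref{sec:bounded} and~\ref{sec:complex} contain the proofs of a), b) and~c)
respectively.

\subsection{Definitions and notation}

Throughout, $S$ is a closed connected oriented surface, and $d$ is the
distance of a Riemannian metric on~$S$. All homeomorphisms preserve
orientation, $d(f,g)=\sup_x d(f(x),g(x))$, and limits of homeomorphisms are
uniform.

A \emph{$\delta$-chain} for $f\colon S\to S$ is a sequence
$x_0,\ldots,x_n$, with $n\ge1$, such that $d(f(x_j),x_{j+1})<\delta$ for
all $j<n$. The map~$f$ is \emph{chain transitive} if, for every
$\delta>0$, there is a $\delta$-chain from any point to any other. This
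holds if $f$ is transitive. Since $S$ is connected, it also holds if $f$
preserves a finite measure of full support.

Let $A\subset S$ be a finite set of \emph{marked points}. A \emph{flat
structure} on $(S,A)$ is a complex structure together with a non-zero
meromorphic quadratic differential whose poles are simple and lie in~$A$.
It defines a Euclidean cone metric, and horizontal and vertical measured
foliations $F^u$ and $F^s$. A closed geodesic is \emph{regular} if it
avoids the cone points and the marked points. A homeomorphism~$\Phi$ is
\emph{pseudo-Anosov relative to~$A$}, with \emph{dilatation} $\lambda>1$,
if it preserves~$A$ and is affine with derivative
$\pm\operatorname{diag}(\lambda,\lambda^{-1})$ in some flat structure on
$(S,A)$. If $S=\Ch$ and the complex structure is the standard one, then
$\Phi$ is a \emph{Teichm\"uller pseudo-Anosov}.

A \emph{curve} is a simple closed curve in $S\setminus A$ which does not
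bound a disk containing fewer than two marked points. A \emph{multicurve}
is a finite set of disjoint, pairwise non-isotopic curves. Geometric
intersection number in $S\setminus A$ is denoted $i(\cdot,\cdot)$, and
$\alpha$ and $\beta$ are said to \emph{cross} if $i(\alpha,\beta)>0$.
Measured foliations are identified with measured laminations. For these
notions and for Thurston's classification see~\cite{FLP,FM}.

\section{Dehn twists and flat cylinders}
\label{sec:twist}

The results of this section are known. None of the constants which appear
in it depends on $S$ or on~$A$.

Let $C$ be a multicurve, and $n=(n_c)_{c\in C}$ be a vector of positive
integers. The \emph{multitwist} $T_C^n$ is the product of the Dehn twists
$T_c^{n_c}$, taken to be supported in thin disjoint annuli about the curves
of~$C$. A single integer in the exponent denotes a constant vector. The
first lemma is Proposition~3.4 of~\cite{FM}, extended to laminations by
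continuity.

\begin{lemma}
\label{lem:twist}
Let $T$ be $T_C^n$ or its inverse. Then for all measured laminations
$\alpha$ and~$\beta$,
\[
\Big|\,i(T\alpha,\beta)-\sum_{c\in C}n_c\,i(\alpha,c)\,i(c,\beta)\Big|
\le i(\alpha,\beta).
\]
\end{lemma}

Let $c$ be a curve, and consider the corresponding annular cover of
$S\setminus A$, compactified to a closed annulus. A multicurve or
lamination which crosses~$c$ has lifts joining the two boundary circles.
The distance between two distinct such arcs is one more than the least
number of their interior intersections, up to homotopy relative to their
endpoints. If $\alpha$ and $\beta$ both cross~$c$, then
$d_c(\alpha,\beta)$ denotes the diameter of the set of all of these arcs
arising from $\alpha$ or from~$\beta$. It satisfies the triangle
inequality, and is natural under homeomorphisms. Part~c) of the next lemma
is Behrstock's inequality~\cite{Be}; for the other parts
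see~\cite{MM}.

\begin{lemma}
\label{lem:annular}
There is a universal constant $\kappa\ge1$ such that the following hold,
whenever the quantities involved are defined.
\begin{enumerate}[\rm a)]
\item $d_c(\alpha,\alpha)\le\kappa$ for any multicurve or lamination
$\alpha$, and $d_c(\alpha,\beta)\le i(\alpha,\beta)+\kappa$ for any curves
$\alpha$ and~$\beta$.
\item If $T$ is $T_C^n$ or its inverse and $c\in C$, then
$d_c(\alpha,T\alpha)\ge n_c-\kappa$.
\item If the curves $c$, $e$ and $e'$ cross pairwise and
$d_e(c,e')>\kappa$, then $d_c(e,e')\le\kappa$.
\item Given curves $\alpha$ and $\beta$, only finitely many isotopy classes
of curves~$c$ satisfy $d_c(\alpha,\beta)>\kappa$.
\item If curves $\alpha_j$ converge projectively to a measured lamination
$F$ which crosses~$c$, then $d_c(\alpha_j,F)\le\kappa$ for all large~$j$.
\end{enumerate}
\end{lemma}

Large twisting about a curve forces it to lie in a flat cylinder.
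Statements of this type appear in~\cite{Ra} and~\cite{MT}, and a proof is
included for convenience.

\begin{lemma}
\label{lem:cylinder}
Let $F^u$ and $F^s$ be the foliations of a flat structure, and $c$ be a
curve which crosses both. If $d_c(F^u,F^s)\ge 2\kappa+4$, then $c$ is
isotopic to a regular closed geodesic.
\end{lemma}

\begin{proof}
In the annular cover choose a non-singular horizontal leaf and a
non-singular vertical leaf, each joining the two boundary circles. They
intersect at least three times. Let $\ell_j=\tau^j\ell_0$ and
$\ell_j'=\tau^j\ell_0'$ be their lifts to the universal cover of
$S\setminus A$, where $\tau$ is the deck transformation corresponding
to~$c$. In this cover a horizontal leaf meets a vertical leaf at most once,
and $\ell_j'$ separates $\ell_{j-1}'$ from $\ell_{j+1}'$. After
renumbering, therefore, $\ell_0$ meets $\ell_{-1}'$, $\ell_0'$
and~$\ell_1'$.

It follows that $\ell_0$, $\ell_1$, $\ell_0'$ and $\ell_1'$ bound a
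quadrilateral~$R$ with four right angles. Every cone angle in the cover is
at least $3\pi$, so $R$ is a Euclidean rectangle by the Gauss--Bonnet
theorem. The congruent rectangles $R$ and $\tau R$ occupy opposite
quadrants at their common corner $\ell_1\cap\ell_1'$. Hence the diagonal of
$R$ ending at this corner and its translates form a straight line. This
line projects to a regular closed geodesic homotopic to~$c$, which is
simple because its slope is constant.
\end{proof}

Two regular closed geodesics which are not isotopic are in minimal
position, since by the Gauss--Bonnet theorem they cannot bound an unmarked
bigon.

\section{Grids}
\label{sec:grids}

This section describes the systems of small curves about which the twists
will be made.

\begin{defns}
A \emph{grid} is a decomposition of $S$ into finitely many embedded closed
\emph{squares}. Each is identified with the Euclidean unit square, and they
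are glued isometrically along their edges. The \emph{mesh} of a grid is the
largest $d$-diameter of a square, and will always be small compared
with~$S$. In particular, every vertex belongs to at least two squares and
not to all of them.

For each square~$Q$, let $b_Q$ be the circle of radius $2/5$ about its
centre. For each vertex~$v$, let $a_v$ be the union of the quarter-circles
of radius $2/5$ about~$v$ in the squares which contain it. Write
\[
\cA=\{a_v\},\qquad \cB=\{b_Q\},\qquad \cC=\cA\cup\cB .
\]
The circles $a_v$ and $b_Q$ meet twice if $v\in Q$, and otherwise distinct
circles are disjoint. The union of all of the circles is connected, and its
complementary components are disks, called \emph{faces}. The faces which
are bigons are called \emph{lenses}. There are four lenses in each square,
and each lens is enclosed by exactly one $a_v$ and exactly one~$b_Q$.

A \emph{marking} of the grid is a finite set~$A$ which is contained in the
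union of the lenses and meets every lens. It is \emph{simple} if it has
exactly one point in each lens.
\end{defns}

Relative to any marking, $\cA$ and $\cB$ are multicurves in minimal
position. Any other realization of these two multicurves in minimal
position is the image of this one under a homeomorphism isotopic to the
identity relative to~$A$ (\cite{FM}, Section~2.3).

\begin{defns}
A homeomorphism $g$ is \emph{compatible} with a marked grid if $g(A)=A$
and, for all squares $Q$ and~$Q'$,
\begin{enumerate}[i)]
\item $g(A\cap Q)$ is not contained in a single lens, and
\item $g(A\cap Q)$ does not contain all of the marked points enclosed by
the four curves $a_v$ with $v\in Q'$.
\end{enumerate}
Write $Q\leadsto Q'$ if $g(A\cap Q)$ meets~$Q'$. The \emph{complexity} of
$g$ is
\[
B(g)=\max_{c,c'\in\cC}\,i(g(c),c').
\]
\end{defns}

If the marking is simple then every homeomorphism preserving~$A$ is
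compatible. Indeed $g(A\cap Q)$ then consists of four points in distinct
lenses, while the four curves in~ii) enclose at least eight marked points.

\section{The pseudo-Anosov maps associated to a grid}
\label{sec:construction}

Throughout this section, $g$ is a homeomorphism compatible with a marked
grid.

\subsection{Preliminaries}

It may happen that $g(\cB)$ crosses few of the curves of~$\cA$. Two
preliminary multitwists correct this.

\begin{lemma}
\label{lem:spread}
There are positive integers $m$ and $m'$ such that
$G=T_\cB^{m'}T_\cA^{m}g$ has the following property: if $Q\leadsto Q'$,
then $G(b_Q)$ crosses $a_v$ for all four vertices $v$ of~$Q'$. The numbers
$m$, $m'$ and $B(G)$ are bounded in terms of $B(g)$ and the largest valence
of a vertex.
\end{lemma}

\begin{proof}
Let $Q\leadsto Q'$ and $\gamma=g(b_Q)$. Let $W$ be the union of $b_{Q'}$
and the four curves $a_v$ with $v\in Q'$. The first step is to show that
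$\gamma$ crosses one of these five curves.

If not, then after an isotopy $\gamma$ is disjoint from the connected
set~$W$. It bounds a disk~$D$ whose marked points are those of
$g(A\cap Q)$, and one of these lies in a lens of~$Q'$. If $W$ is outside
$D$, then $D$ is contained in this lens, contrary to~i). If $W$ is inside
$D$, then each of the four curves $a_v$ bounds a disk in~$D$. Either these
are the four small disks about the vertices of~$Q'$, or $S$ is a sphere and
$D$ contains the complement of one small disk. In the latter case $D$
contains the small disks about the vertices of some other square. Both
possibilities contradict~ii).

Put $m=B(g)+1$. If $\gamma$ crosses some $a_v$ with $v\in Q'$, then
Lemma~\ref{lem:twist} gives
\[
i(T_\cA^m\gamma,b_{Q'})\ge 2m-B(g)>0.
\]
Otherwise $\gamma$ crosses $b_{Q'}$, and each twist in $T_\cA^m$ fixes
either $\gamma$ or~$b_{Q'}$. Since these twists commute,
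$i(T_\cA^m\gamma,b_{Q'})=i(\gamma,b_{Q'})>0$ in this case too.

Now put $m'=B(T_\cA^mg)+1$. By Lemma~\ref{lem:twist} again,
$T_\cB^{m'}T_\cA^m\gamma$ crosses every curve of $\cA$ which
meets~$b_{Q'}$. The bounds on $m'$ and $B(G)$ follow from the upper
estimate in the same lemma.
\end{proof}

Every square contains marked points, and $g$ permutes the marked points.
Hence every curve of $G(\cB)$ crosses~$\cA$, and every curve of $\cA$
crosses~$G(\cB)$.

\subsection{The construction}

Choose integers $n_c$, for $c\in\cC$, and define $\psi$ by
\begin{equation}
\label{eq:psi}
\psi=T_\cA^{n}\,G\,T_\cB^{n},\qquad\text{where}\quad
n_c\ge B(G)+24\kappa\quad\text{for all }c\in\cC .
\end{equation}
Define multicurves $M_k$, for $k\in\mathbb{Z}$, by $M_0=\cB$, $M_1=\cA$ and
$M_{k+2}=\psi(M_k)$. Thus $M_2=T_\cA^nG(\cB)$ and
$M_{-1}=(T_\cB^n)^{-1}G^{-1}(\cA)$. By the observation above, every
$c\in M_k$ crosses both $M_{k-1}$ and~$M_{k+1}$.

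If $a\in\cA$ then $d_a(\cB,G(\cB))\le B(G)+3\kappa$ by
Lemma~\ref{lem:annular}\,a), and so
\[
d_a(M_0,M_2)\ge n_a-\kappa-(B(G)+3\kappa)\ge20\kappa
\]
by Lemma~\ref{lem:annular}\,b). The same argument applies to
$d_b(M_{-1},M_1)$ for $b\in\cB$. Applying powers of~$\psi$ gives
\begin{equation}
\label{eq:gap}
d_c(M_{k-1},M_{k+1})\ge20\kappa\qquad\text{for all $k$ and all }c\in M_k.
\end{equation}
The next lemma shows that this twisting is never undone.

\begin{lemma}
\label{lem:persist}
Let $c\in M_k$ and $j\ge1$. Then $c$ crosses $M_{k+j}$ and $M_{k-j}$, and
\[
d_c(M_{k+1},M_{k+j})\le3\kappa,\qquad d_c(M_{k-1},M_{k-j})\le3\kappa .
\]
In particular, no curve of $M_k$ has a $\psi$-periodic isotopy class.
\end{lemma}

\begin{proof}
The two directions are symmetric. The proof is by induction on~$j$, for all
$k$ simultaneously, and the case $j=1$ is clear. Let $j\ge2$, and choose
$e\in M_{k+1}$ which crosses~$c$. By the inductive hypothesis some
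$e'\in M_{k+j}$ crosses~$e$, and $d_e(M_{k+2},M_{k+j})\le3\kappa$. Together
with~\eqref{eq:gap} this gives $d_e(c,e')\ge15\kappa$. By
Lemma~\ref{lem:annular}\,a) and~c), $c$ crosses $e'$ and
$d_c(e,e')\le\kappa$. Hence $d_c(M_{k+1},M_{k+j})\le3\kappa$.

If $c$ had period~$p$ then it would belong to the multicurve $M_{k+2p}$,
and so could not cross it.
\end{proof}

\begin{lemma}
\label{lem:periodic}
A curve whose isotopy class is $\psi$-periodic crosses no element of~$\cC$.
\end{lemma}

\begin{proof}
Suppose that $r$ has period~$p$ and crosses $c\in M_k$.
By~\eqref{eq:gap}, one of $d_c(r,M_{k+1})$ and $d_c(r,M_{k-1})$ is at least
$10\kappa$. Assume the former: the other case is the same, with $\psi$
replaced by~$\psi^{-1}$.

For $j\ge1$ let $c_j=\psi^{-jp}(c)\in M_{k-2jp}$. These curves are pairwise
non-isotopic by Lemma~\ref{lem:persist}. Naturality gives
$d_{c_j}(r,M_{k-2jp+1})\ge10\kappa$, while
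$d_{c_j}(M_{k-2jp+1},M_k)\le3\kappa$ by Lemma~\ref{lem:persist}. So for
each $j$ there is a curve $e\in M_k$ with $d_{c_j}(r,e)\ge6\kappa$. Since
$M_k$ is finite, this contradicts Lemma~\ref{lem:annular}\,d).
\end{proof}

\begin{thm}
\label{thm:engine}
Let $\psi$ be given by~\eqref{eq:psi}. There is a map $\Phi\in\pA(S)$ with
the following properties.
\begin{enumerate}[\rm i)]
\item For each $c\in\cC$, the curve $\Phi(c)$ meets at least one element
of~$\cC$, and meets only those elements which $\psi(c)$ meets.
\item The dilatation of $\Phi$ is $\lim_{j\to\infty}i(\psi^j(b),a)^{1/j}$,
for any $a\in\cA$ and $b\in\cB$.
\end{enumerate}
If the marking is simple, then $\Phi$ is pseudo-Anosov relative to~$A$ and
is isotopic to $\psi$ relative to~$A$. Moreover, {\rm i)} then holds for
every pseudo-Anosov in this isotopy class for which the elements of $\cC$
are regular geodesics.
\end{thm}

\begin{proof}
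Take a maximal multicurve which is $\psi$-invariant up to isotopy. By
Lemma~\ref{lem:periodic} it can be made disjoint from all of the curves
of~$\cC$. Its components therefore lie in lenses, and it is empty if the
marking is simple. Let $S'$ be the complementary component which
contains~$\cC$: it is obtained from $S$ by removing finitely many disks
contained in lenses. Since $M_2$ crosses $M_1$, this component is invariant
up to isotopy.

Collapse each of the removed disks to a marked point, by a map which is the
identity outside the lenses. This gives a new marking $A'$ of the same
grid, and an irreducible isotopy class relative to~$A'$. The multicurves
$M_k$ all lie in~$S'$. Their intersection numbers and their coefficients
$d_c$, for $c\in\cC$, are unchanged by the collapse, since these can be
computed in $S'$ and its annular covers. The class does not have finite
order, by Lemma~\ref{lem:persist}, and so it contains a
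pseudo-Anosov~$\Phi_0$.

Let $F^u$ and $F^s$ be the invariant foliations of~$\Phi_0$. The forward
and backward iterates of any curve converge projectively to $F^u$ and $F^s$
respectively. For $c\in M_k$, with $k=0$ or~$1$,
Lemmas~\ref{lem:annular}\,e) and~\ref{lem:persist} therefore give
\[
d_c(M_{k+1},F^u)\le4\kappa,\qquad d_c(M_{k-1},F^s)\le4\kappa .
\]
Hence $d_c(F^u,F^s)\ge12\kappa$ by~\eqref{eq:gap}, and $c$ is isotopic to a
regular closed geodesic by Lemma~\ref{lem:cylinder}.

These geodesics realize $\cA$ and $\cB$ in minimal position. So $\Phi_0$
can be conjugated, by a homeomorphism isotopic to the identity relative
to~$A'$, to a pseudo-Anosov~$\Phi$ for which the elements of $\cC$ are
themselves regular geodesics. Since $\Phi$ is affine, $\Phi(c)$ is a
regular geodesic for each $c\in\cC$. Its isotopy class belongs to $M_2$ or
$M_3$, so by Lemma~\ref{lem:persist} it crosses both $\cA$ and $\cB$, and
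in particular is not isotopic to an element of~$\cC$. It therefore meets
each $c'\in\cC$ exactly $i(\psi(c),c')$ times, which proves~i) and the
final assertion. Statement~ii) is the usual formula for the dilatation as a
growth rate of intersection numbers.
\end{proof}

\subsection{The position of the pseudo-Anosov}

Property~i) locates $\Phi$ to within a few squares of~$\psi$, however large
the exponents may be.

\begin{lemma}
\label{lem:close}
For every homeomorphism $f$ and every $\epsilon>0$ there is an $\eta>0$
with the following property. If the grid has mesh less than~$\eta$ and
$d(g,f)<\eta$, then every homeomorphism $\Phi$ which satisfies~{\rm i)} of
Theorem~\ref{thm:engine} has $d(\Phi,f)<\epsilon$.
\end{lemma}

\begin{proof}
Call a quantity \emph{small} if it is bounded by a function of $\eta$ which
depends only on~$f$ and tends to~$0$ with~$\eta$. The curves of $\cC$ and
the faces have diameter less than $2\eta$, so a multitwist about $\cA$ or
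$\cB$ moves points by less than $3\eta$. Since $\psi$ is the composition of
$g$ with four multitwists, and $f$ is uniformly continuous, $d(\psi,f)$ is
small.

Let $\Gamma$ be the union of the curves of~$\cC$, and let $x\in c\in\cC$.
Since $\Phi(c)$ is connected and meets~$\Gamma$, the point $\Phi(x)$ lies
in the closure of a face whose boundary meets~$\Phi(c)$. By~i), it is
within $4\eta$ of~$\psi(c)$. Hence $d(\Phi(x),f(x))$ is small for
$x\in\Gamma$.

Now let $E$ be a face. Then $\Phi(\partial E)$ and $f(E)$ are contained in
a round disk $D$ of small radius. The complement of $D$ is connected and
disjoint from $\Phi(\partial E)$. It contains points of $\Phi(\Gamma)$,
since $\Phi(\Gamma)$ comes within a small distance of every point of~$S$,
and such points are not in~$\Phi(E)$. Hence $\Phi(E)\subset D$, which
completes the proof.
\end{proof}

\section{The completion}
\label{sec:completion}

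It remains to find compatible homeomorphisms close to a given chain
transitive map~$f$. Since $f$ need not preserve area, it will not in
general be close to a permutation of an evenly distributed set. The number
of squares in each part of~$S$ must therefore be adapted to~$f$.

Let $V_1,\ldots,V_r$ be closed sets which cover~$S$. Their \emph{transition
graph} has an edge $j\to k$ whenever $f(V_j)\cap V_k\ne\emptyset$. It is
strongly connected, because a $\delta$-chain determines a path in it once
$\delta$ is less than the distance between any disjoint pair $f(V_j)$,
$V_k$. Every edge of a strongly connected graph lies on a cycle. Summing
such cycles gives a \emph{circulation}: a positive integer weight on each
edge, such that the total weights entering and leaving each vertex are
equal.

\begin{lemma}
\label{lem:permute}
Let $f$ be chain transitive and $\eta>0$. There is a grid of mesh less
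than~$\eta$ such that, for any simple marking~$A$, some homeomorphism $g$
with $d(g,f)<\eta$ permutes $A$ cyclically.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, and cover $S$ by closed disks $V_1,\ldots,V_r$ of
diameter less than~$\delta$. Let $(p_{jk})$ be a circulation on their
transition graph, and put $p_j=\sum_kp_{jk}=\sum_kp_{kj}$. Choose distinct
points $x_j$ in the interiors of the~$V_j$, and a grid of mesh less
than~$\delta$ in which the $x_j$ lie in disjoint squares.

For each $j$, replace the square containing $x_j$ by a \emph{tube} of
length~$m_j$: that is, by $m_j$ rings of four squares, closed at the far
end by one further square. The tube is placed in $S$ so as to fill the
square which it replaces. Assign the squares of this tube to class~$j$, and
assign each remaining square to some class $j$ for which it meets~$V_j$.
For all choices of the lengths $m_j$,
\begin{equation}
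\label{eq:classes}
\text{the mesh is less than $\delta$, and the squares of class $j$ lie
within $2\delta$ of $V_j$.}
\end{equation}
The number $\nu_j$ of lenses of class~$j$ is a constant plus $16m_j$. For
each large integer~$M$, the lengths can therefore be chosen so that
$|\nu_j-Mp_j|\le16$ for all~$j$.

Consider the bipartite graph which joins row~$j$ to column~$k$ whenever
$j\to k$. It is connected, since otherwise the sets $f(V_j)$ and $V_k$
belonging to its components would partition $S$ into disjoint closed sets.
The row and column sums of the matrix $(Mp_{jk})$ can thus be corrected to
$\nu_j$ by changing its entries along a spanning tree, by integers which
are bounded independently of~$M$. For large~$M$ this gives a circulation
$(\nu_{jk})$ with $\sum_k\nu_{jk}=\sum_k\nu_{kj}=\nu_j$.

The directed multigraph with $\nu_{jk}$ edges from $j$ to~$k$ has an
Eulerian circuit, which visits the vertex $j$ exactly $\nu_j$ times. Label
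these visits with the points of $A$ of class~$j$. This defines a cyclic
permutation $\pi$ of~$A$, which sends a point of class $j$ to a point of
class $k$ only if $j\to k$. By~\eqref{eq:classes}, the number
$\max_{x\in A}d(f(x),\pi(x))$ tends to~$0$ with~$\delta$.

By Lemma~13 of~\cite{NS}, a bijection between two finite subsets of a
surface which moves points by less than a small number~$\delta'$ extends to
a diffeomorphism which moves points by less than $2\pi\delta'$. Apply this
to the bijection $f(x)\mapsto\pi(x)$, and let $g$ be the composition of $f$
with the resulting diffeomorphism.
\end{proof}

\begin{thm}
\label{thm:closure}
A homeomorphism $f\colon S\to S$ is a limit of elements of $\pA(S)$ if and
only if it is chain transitive. In this case, the approximating maps can be
chosen to be pseudo-Anosov relative to single periodic orbits.
\end{thm}

\begin{proof}
Suppose that $f$ is such a limit. Given $x,y\in S$ and $\delta>0$, choose
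$\Phi\in\pA(S)$ with $d(\Phi,f)<\delta/2$. Since $\Phi$ is transitive, it
has an orbit segment which begins within $\delta/2$ of~$f(x)$ and ends
within $\delta/2$ of~$y$. Inserting $x$ at the start, and replacing the
last point by~$y$, gives a $\delta$-chain for $f$ from $x$ to~$y$.

Conversely, let $f$ be chain transitive and $\epsilon>0$. Take $\eta$ from
Lemma~\ref{lem:close}, and a grid, a simple marking~$A$ and a map $g$ from
Lemma~\ref{lem:permute}. Then $g$ is compatible, and
Theorem~\ref{thm:engine} provides a map $\Phi$ which is pseudo-Anosov
relative to the periodic orbit~$A$ and satisfies $d(\Phi,f)<\epsilon$.
\end{proof}

\section{Bounded dilatation}
\label{sec:bounded}

The proof just given provides no bound on the complexity of~$g$. In this
section a uniform grid is used instead, and the additional marked points
are stored inside the lenses. They travel in groups, so that their number
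has no effect on the estimates.

\begin{thm}
\label{thm:bounded}
Let $f\colon S\to S$ be a chain transitive $C^1$ diffeomorphism. Then $f$
is a limit of elements of $\pA(S)$ whose dilatations are bounded by a
constant depending only on $(S,d)$ and on
$L=\max(\|Df\|,\|Df^{-1}\|)$.
\end{thm}

\begin{proof}
Fix a grid whose Euclidean structure is bi-Lipschitz equivalent to~$d$, for
example by cutting each triangle of a smooth triangulation into three
quadrilaterals. Divide each square into $N^2$ equal squares, and multiply
the Riemannian distance by~$N$. This does not change~$L$. A quantity is
called \emph{bounded} (respectively \emph{definite}) if, for all large~$N$,
it is bounded above (respectively below) by a positive constant depending
only on $(S,d)$ and~$L$.

The valences and the diameters of the squares are bounded, and each lens
contains a round ball of definite radius. The curves of $\cC$ have collars
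of definite width which miss these balls. Dehn twists are taken to be
supported in the collars, with bounded Lipschitz constants.

\smallskip\noindent\emph{Step 1. The marking.}
Form a graph with an edge $Q\to Q'$ whenever $d(Q,f^{-1}(Q'))\le1$. The
number of edges entering or leaving any square is bounded, and at least two
enter each square. The graph contains the transition graph of the squares,
so it is strongly connected and has a circulation~$p$.

In the ball of each lens choose a geodesic segment~$I$ of definite length.
In its interior choose disjoint subsegments, called \emph{docks}, as many
as the largest number of edges entering or leaving a square. The midpoints
of all of the docks can be taken to be at least a definite distance $\rho$
apart. Their common length $\ell$ is taken to be definite, but much smaller
than $\rho/L^2$.

Number the lenses of each square from $1$ to~$4$. To each edge
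$e=(Q\to Q')$ and each $s\in\{1,2,3,4\}$, assign a dock $J(e,s)$ in the
$s$th lens of~$Q$ and a dock $J'(e,s)$ in the $s$th lens of~$Q'$. Do this
in such a way that each of $J$ and $J'$ is injective. The marking $A$
consists of $p(e)$ points in the interior of $J(e,s)$, for every $e$
and~$s$.

\smallskip\noindent\emph{Step 2. Moving the docks.}
There is a diffeomorphism $g_1$, with bounded Lipschitz constant and at a
bounded distance from~$f$, which maps each $J(e,s)$ onto $J'(e,s)$. It is
obtained by composing $f$ with the following operations.

For large~$N$, the arcs $f(J(e,s))$ are $C^1$-close to geodesic segments
with lengths between $\ell/L$ and~$L\ell$, and the images of the midpoints
are at least $\rho/L$ apart. Working in disjoint balls about these points,
straighten the arcs to segments of length~$\ell$. In the same balls, move
the segments so that their midpoints are at least $\rho/(10L)$ from one
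another and from the midpoints of all of the docks.

Each segment is now at a bounded distance from its target $J'(e,s)$. Colour
the segments with boundedly many colours, so that segments of the same
colour are far apart compared with this distance. Taking the colours in
turn, slide each segment onto its target along a path of bounded length
which stays at least $\rho/(30L)$ from the current midpoints of all of the
other segments. Use a diffeomorphism supported near the path, and fixing
the other segments, to do this. In all there are boundedly many operations,
each with bounded derivative and bounded displacement.

\smallskip\noindent\emph{Step 3. Sorting.}
Since $p$ is a circulation, $g_1(A)$ and $A$ have the same number of points
on each segment~$I$. There is therefore an increasing homeomorphism of each
$I$ taking the former to the latter. Extend these to a homeomorphism
$\sigma$ of~$S$ which slides points parallel to each $I$ in a thin
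neighbourhood of it, and is the identity elsewhere. Then $g=\sigma g_1$
preserves~$A$.

The marked points of any square are sent by $g$ to at least four lenses,
and every lens receives marked points from at least two squares. Hence $g$
is compatible. For $c\in\cC$ the curve $g_1(c)$ has bounded length. The
collars have definite width, contain no points of $A$ or $g_1(A)$, and are
fixed by~$\sigma$. Hence $B(g)$ is bounded.

By Lemma~\ref{lem:spread}, all of the exponents in~\eqref{eq:psi} can be
taken to be bounded. Let $\Phi$ be given by Theorem~\ref{thm:engine}. In
the original metric both the mesh and $d(g,f)$ are $O(1/N)$, so $\Phi\to f$
as $N\to\infty$ by Lemma~\ref{lem:close}.

\smallskip\noindent\emph{Step 4. The dilatation.}
Since $\sigma$ commutes with the twists, $\psi=\sigma\chi$, where
\[
\chi=T_\cA^n\,T_\cB^{m'}\,T_\cA^m\,g_1\,T_\cB^n .
\]
The map $\chi$ has bounded Lipschitz constant and sends each $J(e,s)$ onto
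$J'(e,s)$. Call a path a \emph{link} if it has length at most~$1$ and its
interior is disjoint from the segments~$I$. For a curve~$\gamma$, let
$|\gamma|$ be the least number of links in a loop homotopic to $\gamma$ in
$S\setminus A$.

The $\chi$-image of a link has bounded length, and its interior misses the
docks $J'(e,s)$, which contain $\chi(A)$. Pull it tight in the complement
of these docks, keeping its ends fixed. The result is a polygonal path of
bounded length whose interior vertices are ends of docks. These are a
definite distance apart, so the path has boundedly many sides. After a
small perturbation it is a concatenation of boundedly many links, and no
point of $\chi(A)$ has been crossed.

The map $\sigma$ is isotopic to the identity through homeomorphisms which
preserve each segment~$I$, by an isotopy whose tracks have bounded length.
So the $\sigma$-image of a link is homotopic, with ends fixed and in the
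complement of the segments, to a path of bounded length. This path is again
a concatenation of boundedly many links.

It follows that $|\psi(\gamma)|\le C|\gamma|$ for all curves~$\gamma$,
where $C$ is bounded. If $a\in\cA$, then $i(\gamma,a)$ is at most
$|\gamma|$ divided by the width of the collar of~$a$. By
Theorem~\ref{thm:engine}\,ii), the dilatation of $\Phi$ is at most~$C$.
\end{proof}

\begin{example}
Theorem~\ref{thm:bounded} applies to the identity, to the rotations of the
sphere, and to area-preserving diffeomorphisms with elliptic islands
bounded by invariant circles. None of these maps is transitive, so none is
a measurable pseudo-Anosov. A bound on the dilatations therefore does not
force any hyperbolicity on the limit.
\end{example}

\begin{remark}
If $f$ is $C^2$, then it has horseshoes which carry almost all of its
topological entropy $h(f)$~\cite{Ka}, and their entropy persists under
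uniformly small perturbations. So the dilatations of any sequence of
pseudo-Anosovs converging to $f$ have lower limit at least $e^{h(f)}$. The
proof above does not show that this value can be attained.
\end{remark}

\section{The complex structure}
\label{sec:complex}

The pseudo-Anosovs of Theorem~\ref{thm:engine} were placed near~$f$ by a
topological change of coordinates. On the Riemann sphere, this change of
coordinates will now be made as close to the uniformization as desired, by
a suitable choice of the grid and of the ratios of the exponents~$n_c$.

A grid on $\Ch$ is \emph{conformal} if its Euclidean structure induces the
standard complex structure.

\begin{lemma}
\label{lem:confgrid}
If $S=\Ch$, then the grid in Lemma~\ref{lem:permute} can be chosen to be
conformal.
\end{lemma}

\begin{proof}
Identify $\Ch$ conformally with the double of a square, and choose the
points $x_j$ away from its four corners. Divide each of its two faces into
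$N^2$ squares. Replace a square containing each $x_j$ by a tube made of
Euclidean squares, and uniformize the resulting sphere by a map $w_N$ which
fixes three of the corners.

For any choice of tube lengths, the $w_N$ are normalized univalent maps on
domains which exhaust $\Ch\setminus\{x_1,\ldots,x_r\}$. Any locally uniform
limit of them extends to a M\"obius transformation with three fixed points,
so they converge locally uniformly to the identity. In particular a small
circle about $x_j$ is mapped close to itself, and so everything inside it,
including the tube, is mapped close to~$x_j$. Hence for large~$N$ the image
grid satisfies~\eqref{eq:classes} for all tube lengths. The rest of the
proof of Lemma~\ref{lem:permute} is unchanged.
\end{proof}

\begin{lemma}
\label{lem:q0}
Given a conformal grid, the curves of $\cC$ can be moved, by a
homeomorphism preserving each square, so that the following holds. There
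are a simple marking~$A$ and a meromorphic quadratic differential $q_0$
on~$\Ch$, with simple poles at~$A$, whose horizontal and vertical measured
foliations are $\sum_{a\in\cA}a$ and $\sum_{b\in\cB}b$. The elements of
$\cC$ are regular geodesics of~$q_0$.
\end{lemma}

\begin{proof}
Take a Euclidean unit tile for each intersection point of $\cA$ and~$\cB$,
with $\cA$ running horizontally and $\cB$ vertically through its centre.
Glue the tiles in the pattern dual to~$\cC$. This gives a flat structure on
the sphere with the required foliations. The vertices of the tiles
correspond to the faces, and those of angle~$\pi$ correspond to the lenses.

The eight tiles arising from a square~$Q$ of the grid form a disk with four
distinguished boundary points, the vertices of~$Q$. This disk is the same
for every~$Q$, and the symmetry group of the square acts on it by
isometries. It is therefore conformally equivalent to the unit square, by a
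map which commutes with the symmetries. Consequently the maps on adjacent
disks agree along their common edges. They combine to give a conformal
homeomorphism from the flat surface to $\Ch$ which takes each disk to the
corresponding square. Transport the flat structure, the curves and the
points of angle~$\pi$ by this homeomorphism.
\end{proof}

Moving the curves within the squares in this way does not affect
Sections~\ref{sec:construction} and~\ref{sec:completion}.

\begin{thm}
\label{thm:teich}
A homeomorphism $f\colon\Ch\to\Ch$ is a limit of Teichm\"uller
pseudo-Anosovs if and only if it is chain transitive.
\end{thm}

\begin{proof}
Necessity is contained in Theorem~\ref{thm:closure}. Let $f$ be chain
transitive and $\epsilon>0$, and take $\eta$ from Lemma~\ref{lem:close}.
Choose a conformal grid, a simple marking~$A$, a differential $q_0$ and a
homeomorphism $g$ by Lemmas~\ref{lem:permute}, \ref{lem:confgrid}
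and~\ref{lem:q0}. Let $G$ be given by Lemma~\ref{lem:spread}. For
$a\in\cA$ and $b\in\cB$ put $N_{ab}=i(a,G(b))$, and let $\mu_c$ be the
number of lenses enclosed by $c\in\cC$. Thus $i(a,\cB)=2\mu_a$ and
$i(b,\cA)=2\mu_b$.

\smallskip\noindent\emph{Step 1. The ratios of the exponents.}
There are positive real numbers $X_a$ and $Y_b$ such that
\begin{equation}
\label{eq:scale}
\sum_bX_aN_{ab}Y_b=\mu_a,\qquad \sum_aX_aN_{ab}Y_b=\mu_b
\end{equation}
for all $a$ and~$b$. By the matrix scaling theorem~\cite{RS}, it is enough
to find some non-negative matrix with these row and column sums whose
positive entries are in the same positions as those of $(N_{ab})$.

Let $P_{ab}$ be the number of marked points which are enclosed by~$b$ and
whose $g$-images are enclosed by~$a$. This matrix has the required sums,
and $P_{ab}>0$ implies $N_{ab}>0$ by Lemma~\ref{lem:spread}. Form the
directed graph on $\cC$ with an edge $b\to a$ when $N_{ab}>0$, and an edge
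$a\to b$ when $P_{ab}>0$. Let $v$ and $v'$ be vertices of a square~$Q'$,
and let $Q$ contain the $g$-preimage of the marked point in the lens
between $a_v$ and~$b_{Q'}$. Then $a_v\to b_Q\to a_{v'}$. Since the grid is
connected, and each $b$ has both incoming and outgoing edges, the graph is
strongly connected.

Every edge $b\to a$ therefore lies on a cycle. Add a small number to the
entries of $P$ on the edges of this cycle directed towards~$\cA$, and
subtract it on the edges directed towards~$\cB$. This preserves the row and
column sums. Doing it for each edge $b\to a$ gives the required matrix, and
so establishes~\eqref{eq:scale}.

Put $x_a=X_a/\mu_a$ and $y_b=Y_b/\mu_b$. For large~$t$, let $\psi_t$ be
given by~\eqref{eq:psi} with $n_a=\lfloor tx_a\rfloor$ and
$n_b=\lfloor ty_b\rfloor$. Its isotopy class relative to~$A$ is
pseudo-Anosov by Theorem~\ref{thm:engine}. Let $F_t^u$ and $F_t^s$ be the
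invariant foliations of this class.

\smallskip\noindent\emph{Step 2. Convergence of the foliations.}
By Lemma~\ref{lem:twist}, as $t\to\infty$,
\begin{align*}
t^{-2}\psi_t(F)&\longrightarrow
\Lambda F=\sum_{a,b}x_aN_{ab}\,y_b\,i(F,b)\,a,\\
t^{-2}\psi_t^{-1}(F)&\longrightarrow
\Lambda'F=\sum_{a,b}y_bN_{ab}\,x_a\,i(F,a)\,b,
\end{align*}
uniformly for $F$ in compact sets of measured laminations. Regard $\cA$ and
$\cB$ as laminations with unit weights. Then~\eqref{eq:scale} says that
$\Lambda\cA=2\cA$ and $\Lambda'\cB=2\cB$. Also
$i(\Lambda F,\cB)=i(F,\Lambda'\cB)=2\,i(F,\cB)$ for all~$F$.

The non-negative matrix by which $\Lambda$ acts on weights on $\cA$
therefore has positive left and right eigenvectors. Its underlying
undirected graph is connected: if $Q\leadsto Q'$, then every vertex of $Q$
is joined to all four vertices of~$Q'$, and every square occurs as~$Q'$. A
non-negative matrix with these two properties is irreducible. By the
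Perron--Frobenius theorem, its only non-negative eigenvectors are the
multiples of~$\cA$.

Let $\Delta$ be the simplex of projective classes of weights on~$\cA$, and
let $U$ be a compact neighbourhood of $\Delta$, in the space of projective
measured laminations, on which $i(\cdot,\cB)>0$. Then $\Lambda$ does not
vanish on~$U$, and maps it into~$\Delta$. So $\psi_t(U)\subset U$ for
large~$t$. Since the iterates of a curve of $\cA$ converge to $F_t^u$, it
follows that $F_t^u\in U$. Any accumulation point of the $F_t^u$ is then
projectively fixed by~$\Lambda$, so lies in $\Delta$ and is equal to the
class of~$\cA$.

The same argument applies to $\Lambda'$. Its graph is connected because,
when $Q\leadsto Q'$, the square $Q$ is joined to every square which shares
a vertex with~$Q'$. The transverse measures can thus be scaled so that
$F_t^u\to\cA$ and $F_t^s\to\cB$.

\smallskip\noindent\emph{Step 3. Uniformization.}
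The map which sends a marked flat structure to its pair of horizontal and
vertical measured foliations is a homeomorphism onto the set of pairs which
jointly fill the surface~\cite{HM,GM}. The flat structures determined by
$(F_t^u,F_t^s)$ therefore converge to~$q_0$.

Uniformize them so that three chosen points of $A$ keep their positions.
This gives Teichm\"uller pseudo-Anosovs $\Phi_t$, with differentials
$q_t\to q_0$, with marked sets $A_t\to A$, and with markings converging to
the identity. A regular closed geodesic persists under small changes of the
flat structure. So for large~$t$ each $c\in\cC$ is $C^1$-close to a regular
closed geodesic of~$q_t$. Since the curves of $\cC$ meet transversely,
there are homeomorphisms $h_t$, converging to the identity and representing
the markings, which take $A$ to $A_t$ and each $c\in\cC$ to this geodesic.

The map $h_t^{-1}\Phi_th_t$ is a pseudo-Anosov isotopic to $\psi_t$
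relative to~$A$, for which the elements of $\cC$ are regular geodesics. By
Theorem~\ref{thm:engine} and Lemma~\ref{lem:close}, it is within $\epsilon$
of~$f$. Since $h_t$ converges to the identity, $d(\Phi_t,f)<2\epsilon$ for
all sufficiently large~$t$, as required.
\end{proof}

\begin{remark}
The dilatations in this proof tend to infinity. A homeomorphism which is a
limit of Teichm\"uller pseudo-Anosovs of dilatation at most $\lambda$ must
be $\lambda^2$-quasiconformal as well as chain transitive. Which
quasiconformal maps arise in this way is left open, since the proof of
Theorem~\ref{thm:bounded} gives no control of the complex structures.
\end{remark}

\end{document}
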